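\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Decomposing graphs on surfaces into a degenerate graph and a graph of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(d,h)$-decomposable if it becomes $d$-degenerate when the edges of some subgraph of maximum degree at most $h$ are deleted. For a surface $\Sigma$ of Euler genus $g$, let $h_d(\Sigma)$ be the least $h$ that works for all graphs on $\Sigma$. It was known that planar graphs are $(2,6)$-decomposable, and that $2g/3\le h_2(\Sigma)\le 2g+2$ for $g\ge 6$. This paper proves that $h_2(\Sigma)=\lceil (2g+2)/3\rceil$ for $g\ge 24$, and determines $h_2(\Sigma)$ to within $2$ for the remaining surfaces. It also extends $(2,6)$-decomposability to graphs of Euler genus at most $2$ and to locally planar graphs on every surface.
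\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and surfaces are closed and connected. A graph is {\it $d$-degenerate} if its vertices can be ordered so that none has more than $d$ earlier neighbors. A graph $G$ is {\it $(d,h)$-decomposable} if it has a subgraph $H$ with $\Delta(H)\le h$ such that $G-E(H)$ is $d$-degenerate. For a surface $\Sigma$ and $d\ge2$, let $h_d(\Sigma)$ be the least $h$ such that all graphs embeddable in $\Sigma$ are $(d,h)$-decomposable.

Cho, Choi, Kim, Park, Shan and Zhu~\cite{CCKPSZ} studied these numbers for the sphere. They proved that planar graphs are $(4,1)$-, $(3,2)$- and $(2,6)$-decomposable, but not always $(2,3)$-decomposable. Laso\'n, Bosek, Gutowski and Przyby{\l}o~\cite{LBGP} recently extended the first two statements to all unions of three forests. They also proved that a union of two forests is $(2,1)$-decomposable. Gon\c{c}alves~\cite{Go} had split every planar graph into three forests, one of maximum degree at most $4$, so planar graphs are in fact $(2,5)$-decomposable.

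Less is known on other surfaces. Using light edges, Dvo\v{r}\'ak and Mohar~\cite{DM} showed that for a surface of Euler genus $g$, the number $h_2(\Sigma)$ is at most $8$ if $g\le1$, at most $10$ if $g\in\{2,3\}$, at most $2g+4$ if $g\in\{4,5\}$, and at most $2g+2$ if $g\ge6$. They observed that $K_{3,2g+2}$ forces $h_2(\Sigma)\ge 2g/3$. We know of no better bounds for $g\ge 1$. Our main result closes this gap for all but finitely many surfaces.

\begin{theorem}\label{thm:exact}
If $\Sigma$ has Euler genus $g\ge 24$, then $h_2(\Sigma)=\lceil (2g+2)/3\rceil$.
\end{theorem}

\begin{theorem}\label{thm:table}
If $\Sigma$ has Euler genus $g$ with $1\le g\le 23$, then $h_2(\Sigma)$ satisfies the following bounds.
\begin{center}\upshape\small
\begin{tabular}{c|cccccccccccc}
$g$&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
lower&4&5&6&7&8&8&9&9&10&10&11&12\\
upper&6&6&7&8&9&10&10&11&12&12&12&13
\end{tabular}

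\medskip
\begin{tabular}{c|ccccccccccc}
$g$&13&14&15&16&17&18&19&20&21&22&23\\ \hline
lower&12&12&13&13&13&14&14&14&15&16&16\\
upper&13&14&14&15&15&16&16&16&17&17&17
\end{tabular}
\end{center}
\end{theorem}

In particular, the formula of Theorem~\ref{thm:exact} fails for every $g\le18$.

The $(2,6)$-theorem of~\cite{CCKPSZ} also holds well beyond the plane. The {\it edge-width} of an embedded graph is the length of a shortest non-contractible cycle (infinite if there is none).

\begin{theorem}\label{thm:local}
Let $G$ be embedded in a surface of Euler genus $g$. If $g\le2$, or if the edge-width of $G$ is at least $1000g$, then $G$ is $(2,6)$-decomposable.
\end{theorem}

\begin{proposition}\label{prop:24}
Every surface of Euler genus at least $2$ carries graphs of arbitrarily large edge-width that are not $(2,4)$-decomposable.
\end{proposition}

So the best constant for locally planar graphs on these surfaces is $5$ or $6$. We do not decide which. Nor do we determine $h_2(\Sigma)$ exactly for $g\le 23$, or lower the constant for the sphere.

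For $d\ge3$ we obtain two further results.

\begin{theorem}\label{thm:torus}
If $\Sigma$ is the torus or the Klein bottle, then $h_3(\Sigma)=3$, $h_4(\Sigma)=2$ and $h_5(\Sigma)=1$.
\end{theorem}

\begin{theorem}\label{thm:alld}
Let $d\ge3$, let $\Sigma$ have Euler genus $g$ sufficiently large in terms of $d$, and put
\[\theta=\frac{d-1}{2d-1}\left(d+\frac{2g}{2d-3}\right).\]
Then $\theta-O(d)\le h_d(\Sigma)\le\lceil\theta\rceil$. If $\Sigma$ is non-orientable, then $h_d(\Sigma)>\theta-\frac12$, and $h_d(\Sigma)=\lceil\theta\rceil$ whenever $2d-3$ divides $g$.
\end{theorem}

As noted in~\cite{CCKPSZ}, a $(d,h)$-decomposition yields defective colourings with $d+1$ colours in the list, online and DP settings. For example, the graphs in Theorem~\ref{thm:local} are $6$-defective $3$-paintable and $6$-defective $3$-DP-colourable.

The upper bounds come from a Hall-type criterion that holds for arbitrary graphs and is proved in Section~\ref{sec:hall}. Section~\ref{sec:two} proves Theorems~\ref{thm:exact} and~\ref{thm:table} and Proposition~\ref{prop:24}. Section~\ref{sec:local} proves Theorem~\ref{thm:local}, and Section~\ref{sec:d} treats $d\ge3$.

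We close the introduction by fixing notation. Write $[x]_+=\max\{x,0\}$. For $S\subseteq V(G)$, let $e(S)=|E(G[S])|$ and $\deg_S(v)=|N_G(v)\cap S|$, and put
\[A_d(S)=\sum_{v\in S}[\deg_S(v)-d]_+,\qquad B_d(S)=\sum_{v\notin S}[\deg_S(v)-d]_+,\]
and $F_d(S)=A_d(S)+B_d(S)$. Standard facts about embeddings can be found in~\cite{MT}. In particular, a graph of Euler genus at most $g$ with $n\ge3$ vertices has at most $3(n+g-2)$ edges, and at most $2(n+g-2)$ edges if it is bipartite.

\section{Proof of a criterion for $(d,h)$-decomposability}\label{sec:hall}

We prove the criterion in a form that lets us prescribe part of the vertex ordering. Let $(V_1,\ldots,V_m)$ be an ordered partition of $V(G)$. For $v\in V_i$, let $N_v$ be the set of neighbors of $v$ in $V_1\cup\dots\cup V_i$, let $b(v)=|N_v\setminus V_i|$, and put
\[r(v)=\begin{cases}[b(v)-d]_+&\text{if $v$ has no neighbor in $V_i$,}\\ b(v)&\text{otherwise.}\end{cases}\]

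\begin{theorem}\label{thm:tech}
Let $h\colon V(G)\to\mathbb Z$, and suppose that every $S\subseteq V(G)$ satisfies
\begin{equation}\label{eq:hall}
\sum_{v\in V(G)}\bigl[\,|N_v\cap S|-d\,\bigr]_+\le\sum_{u\in S}\bigl(h(u)-r(u)\bigr).
\end{equation}
Then there are a subgraph $H$ and a vertex ordering that lists $V_1,\dots,V_m$ in turn, such that every vertex $u$ has $\deg_H(u)\le h(u)$ and has at most $d$ earlier neighbors in $G-E(H)$.
\end{theorem}

\begin{proof}
Put $c(u)=h(u)-r(u)$. By \eqref{eq:hall} with $S=\{u\}$, we have $c(u)\ge0$. The first step is a standard flow argument, in the spirit of the assignments used by Borodin, Kostochka and Woodall~\cite{BKW}.

\begin{claim}\label{cl:flow}
There are sets $P_v\subseteq N_v$ with $|P_v|=\min\{d,|N_v|\}$ such that each vertex $u$ lies in at most $c(u)$ of the sets $N_v\setminus P_v$.
\end{claim}

\begin{proof}
Form a network with a source, a sink, and two nodes $v',v''$ for each vertex $v$. Add an arc of capacity $[|N_v|-d]_+$ from the source to $v'$, an arc of capacity $1$ from $v'$ to $u''$ for each $u\in N_v$, and an arc of capacity $c(u)$ from $u''$ to the sink. Given a cut, let $S$ consist of the vertices $u$ with $u''$ on the source side. The capacity of the cut is at least
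\[\sum_{u\in S}c(u)+\sum_v\min\bigl\{[|N_v|-d]_+,\,|N_v\setminus S|\bigr\}.\]
The minimum equals $[|N_v|-d]_+-[|N_v\cap S|-d]_+$. So by \eqref{eq:hall} the capacity is at least $\sum_v[|N_v|-d]_+$, and some integral flow saturates all arcs at the source. Let $P_v$ consist of those $u\in N_v$ for which $(v',u'')$ carries no flow.
\end{proof}

Say that $v$ {\it chooses} $u$ if $u\in P_v$. Order each class $V_i$ from its end, as follows. Every non-empty digraph has a vertex whose in-degree is at most its out-degree. So among the unplaced vertices of $V_i$ there is one that is chosen by at most as many of them as it chooses. Place it last among them, and repeat. Concatenate the orderings of the classes, and put an edge in $H$ unless its later end chooses its earlier end. Then each vertex has at most $d$ earlier neighbors in $G-E(H)$.

Let $u\in V_i$. The edges of $H$ from $u$ to later vertices go exactly to the later neighbors that do not choose $u$. Let $E$ be the set of earlier neighbors of $u$ in $V_i$. By construction, $u$ chooses at least as many vertices of $E$ as choose $u$. Hence the number of edges of $H$ from $u$ to $E$ is at most the number of vertices of $E$ that do not choose $u$. Every vertex $v$ counted so far has $u\in N_v\setminus P_v$, so there are at most $c(u)$ edges of these two kinds.

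At most $b(u)$ edges of $H$ join $u$ to earlier classes. If $u$ has no neighbor in $V_i$, then their number is $|N_u\setminus P_u|=[b(u)-d]_+$. Thus $\deg_H(u)\le c(u)+r(u)=h(u)$.
\end{proof}

The partition with a single class gives the following.

\begin{corollary}\label{cor:hall}
If $F_d(S)\le h|S|$ for every $S\subseteq V(G)$, then $G$ is $(d,h)$-decomposable.
\end{corollary}

\section{Proof of $(2,h)$-decomposability on a fixed surface}\label{sec:two}

The first two estimates below are familiar consequences of Euler's formula; compare~\cite{OOW}.

\begin{lemma}\label{lem:euler}
Let $G$ have Euler genus at most $g$, and let $S\subseteq V(G)$ have size $k\ge3$. Then
\begin{itemize}
\item[\rm(i)] $B_2(S)\le 2k+2g-4$;
\item[\rm(ii)] $e(S)+B_3(S)\le 3k+3g-6$;
\item[\rm(iii)] $A_2(S)\le\min\{k(k-3),\,4k+6g-12\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices outside $S$ with at least three neighbors in $S$. The edges between $S$ and $W$ form a bipartite graph with $k+|W|$ vertices and $B_2(S)+2|W|$ edges, which gives (i). Together with $G[S]$ they form a graph with $e(S)+B_3(S)+3|W|$ edges, which gives (ii).

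For (iii), add edges to $G[S]$ as long as the Euler genus stays at most $g$, and call the result $G'$. Then $G'$ is connected. It has no vertex of degree $1$, since such a vertex could be joined to the next vertex in the rotation around its neighbor. Hence $A_2(S)\le\sum_{v\in S}(\deg_{G'}(v)-2)=2|E(G')|-2k$. Now use $|E(G')|\le\min\{\binom k2,3k+3g-6\}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:exact} and~\ref{thm:table}]
If $|S|\le2$, then $F_2(S)=0$. If $|S|=k\ge3$, then Lemma~\ref{lem:euler} gives $F_2(S)/k\le\min\{p(k),q(k)\}$, where
\[p(k)=k-1+\frac{2g-4}{k},\qquad q(k)=6+\frac{8g-16}{k}.\]
For $g\le2$ we have $q(k)\le6$, so $h_2(\Sigma)\le6$ by Corollary~\ref{cor:hall}. For $g\ge3$, the function $p$ is convex and $q$ is decreasing. Hence for every integer $m\ge3$,
\begin{equation}\label{eq:upper}
h_2(\Sigma)\le\bigl\lceil\max\{p(3),\,p(m),\,q(m+1)\}\bigr\rceil .
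\end{equation}
Taking $m=\lfloor(7+\sqrt{1+24g})/2\rfloor$ gives the upper bounds in Theorem~\ref{thm:table}.

For $g\ge24$, take $m=15$. The three numbers in \eqref{eq:upper} are
\[\frac{2g+2}{3},\qquad 14+\frac{2g-4}{15},\qquad 5+\frac g2 .\]
The first is the largest when $g\ge26$. All three round up to $17$ when $g=24$, and to $18$ when $g=25$. So $h_2(\Sigma)\le\lceil(2g+2)/3\rceil$.
\end{proof}

The lower bounds use the next lemma. It generalizes the count by which Cho et al.~\cite{CCKPSZ} ruled out $(2,3)$-decompositions.

\begin{lemma}\label{lem:lower}
If $G$ is $(d,h)$-decomposable and $S\subseteq V(G)$ has size $k\ge d$, then
\[hk\ge 2e(S)-2dk+d(d+1)+B_d(S).\]
\end{lemma}

\begin{proof}
Let $\Delta(H)\le h$ and let $D=G-E(H)$ be $d$-degenerate. Let $W$ be the set of vertices outside $S$ with more than $d$ neighbors in $S$ in the graph $D$, and put $x=\sum_{w\in W}(|N_D(w)\cap S|-d)$. The graph $D[S\cup W]$ has at most $d(k+|W|)-\binom{d+1}2$ edges. Hence $D[S]$ has at most $dk-\binom{d+1}2-x$ edges. Also, at least $B_d(S)-x$ edges of $H$ have exactly one end in $S$. Therefore
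\[hk\ge\sum_{v\in S}\deg_H(v)\ge2\left(e(S)-dk+\binom{d+1}2+x\right)+B_d(S)-x,\]
and the lemma follows since $x\ge0$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:exact} and~\ref{thm:table}, and of Proposition~\ref{prop:24}]
Ringel~\cite{R65a,R65b} proved that for $a,b\ge 3$, the graph $K_{a,b}$ has orientable genus $\lceil(a-2)(b-2)/4\rceil$ and non-orientable genus $\lceil(a-2)(b-2)/2\rceil$. So $K_{3,2g+2}$ embeds in $\Sigma$. Let $S$ be the part of size $3$. Make $S$ a triangle by drawing three new edges alongside the edges at one vertex of the other part. Lemma~\ref{lem:lower} gives $3h_2(\Sigma)\ge2g+2$. This completes the proof of Theorem~\ref{thm:exact}.

Next, take a triangulation $T$ of $\Sigma$ with $n$ vertices. As in~\cite{CCKPSZ}, insert a vertex of degree $3$ in every face. For $S=V(T)$ we have $e(S)=3n+3g-6$ and $B_2(S)=2n+2g-4$. If the resulting graph is $(2,h)$-decomposable, then Lemma~\ref{lem:lower} gives
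\begin{equation}\label{eq:lower}
h\ge4+\frac{8g-10}{n}.
\end{equation}
The right side exceeds $4$ when $g\ge2$. The new vertices do not lower the edge-width, and $T$ can have arbitrarily large edge-width. This proves Proposition~\ref{prop:24}.

By~\cite{R55,JR}, $\Sigma$ has a triangulation with $\lceil(7+\sqrt{1+24g})/2\rceil$ vertices, except that one more vertex is needed for the Klein bottle, the non-orientable surface with $g=3$, and the double torus. Substituting in \eqref{eq:lower} gives the lower bounds in Theorem~\ref{thm:table} for $g\le22$. The bound for $g=23$ is $(2g+2)/3$.
\end{proof}

\section{Proof of $(2,6)$-decomposability of locally planar graphs}\label{sec:local}

We first deal with the inside of a triangle. The next lemma can also be read off from Theorem~2.1 of~\cite{CCKPSZ}.

\begin{lemma}\label{lem:triangle}
Let $G$ be a plane graph whose outer face is bounded by a triangle $xyz$, and let $G_0=G-\{xy,yz,zx\}$. There are a subgraph $H$ of $G_0$ and a vertex ordering with $x,y,z$ in the first three places, such that each vertex has at most two earlier neighbors in $G_0-E(H)$, and
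\[\Delta(H)\le6,\qquad \deg_H(x)=\deg_H(y)=0,\qquad\deg_H(z)\le1.\]
\end{lemma}

\begin{proof}
Let $C=\{x,y,z\}$ and $I=V(G)\setminus C$. Apply Theorem~\ref{thm:tech} to $G_0$ and the partition $(C,I)$, with $d=2$, $h(x)=h(y)=0$, $h(z)=1$, and $h=6$ on $I$. Given $S$, put $W=S\cap I$. The terms of \eqref{eq:hall} with $v\in C$ vanish. By Lemma~\ref{lem:euler}(iii) applied in $G$,
\[\sum_{v\in W}[\deg_S(v)-2]_++\sum_{u\in S}r(u)\le A_2(C\cup W)\le4|W|.\]
Here we used that the vertices of $C$ contribute to $A_2(C\cup W)$ exactly the number of edges between $C$ and $W$.

If $C\not\subseteq S$, then $|S|\le|W|+2$, so the terms with $v\in I\setminus W$ sum to at most $2|W|$ by Lemma~\ref{lem:euler}(i). (They vanish if $|S|\le2$.) If $C\subseteq S$, add a vertex adjacent to $x,y,z$ in the outer face. The same estimate then bounds these terms by $2|W|+1$. In both cases \eqref{eq:hall} holds.
\end{proof}

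\begin{proof}[Proof of Theorem~\ref{thm:local}]
The case $g\le2$ was proved in Section~\ref{sec:two}, so let $g\ge3$. Each contractible triangle of $G$ bounds a unique disc, and two such discs are nested or have disjoint interiors. Delete all vertices in the interiors of these discs, and call the result $T$. Call a face {\it triangular} if it is a disc bounded by a triangle. Every contractible triangle of $T$ bounds a triangular face.

Let $T^*$ be obtained from $T$ by inserting a vertex of degree $3$ in every triangular face, and let $Z$ be the set of new vertices. The edge-width of $T^*$ is at least $1000g$. Among the vertices of degree at most $6$ in $T$, choose a maximal independent set $X$.

We shall apply Theorem~\ref{thm:tech} to $T^*$, with $d=2$, $h=6$, and the partition $(V(T)\setminus X,\,X,\,Z)$. This suffices. Indeed, each vertex of $Z$ then has three earlier neighbors, so it is joined in $H$ to some corner $z$ of its face. Remove that vertex, restore the part of $G$ inside the face, and append the restored vertices to the ordering using Lemma~\ref{lem:triangle} with this $z$. No vertex of $T$ gains degree in $H$, so we obtain a $(2,6)$-decomposition of $G$.

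The vertices of $Z$ lie in no set $N_v$ and have $r=1$. So it is enough to check \eqref{eq:hall} for sets $S\cup Y$ with $S\subseteq V(T)\setminus X$ and $Y\subseteq X$. For $x\in X$, let $j_S(x)$ be the number of triangular faces of $T$ at $x$ whose other two corners lie in $S$. Computing $F_2$ in $T^*$, the inequality reads
\[F_2(S)+\sum_{x\in Y}j_S(x)\le6|S|+\sum_{x\in Y}\bigl(6-[\deg_T(x)-2]_+\bigr).\]
Since $j_S(x)\le\deg_T(x)$, it suffices to prove that
\begin{equation}\label{eq:goal}
F_2(S)+\sigma(S)\le6|S|,\quad\text{where}\quad\sigma(S)=\sum_{x\in X}[j_S(x)+\deg_T(x)-8]_+.
\end{equation}

\begin{claim}\label{cl:sigma}
Every $S\subseteq V(T)\setminus X$ satisfies $\sigma(S)\le\frac43B_3(S)$.
\end{claim}

\begin{proof}
Let $x\in X$ and $s=\deg_S(x)$. If $s<\deg_T(x)$, then $j_S(x)\le[s-1]_+$, so the term of $x$ is at most $[s-3]_+$. If $s=\deg_T(x)$, then the term is at most $[2s-8]_+$, and this is at most $\frac43[s-3]_+$ because $s\le6$.
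\end{proof}

\begin{claim}\label{cl:missing}
If $S\subseteq V(T)\setminus X$ and $t=3|S|+3g-6-e(S)$, then $|S|\le26t+6g$.
\end{claim}

\begin{proof}
The claim holds for $S=\emptyset$. Deleting an isolated vertex of $T[S]$ lowers $|S|$ by $1$ and $t$ by $3$. So assume that $T[S]$ is non-empty and has no isolated vertex. For a face $f$ of $T[S]$, let $\ell(f)$ be the total length of its boundary walks and let $\chi(f)$ be its Euler characteristic. Euler's formula $|S|-e(S)+\sum_f\chi(f)=2-g$ gives
\[t=\sum_f\bigl(\ell(f)-3\chi(f)\bigr).\]
A triangular face contributes $0$. Any other face is a disc with $\ell(f)\ge4$ or has $\chi(f)\le0$, so it contributes at least $\ell(f)/4$. Hence at most $4t$ vertices of $S$ lie on a non-triangular face.

Let $v$ be any other vertex of $S$. The faces of $T[S]$ at $v$ are faces of $T$, so $N_T(v)\subseteq S$. Thus neither $v$ nor any neighbor of $v$ lies in $X$. By the maximality of $X$, we have $\deg_S(v)=\deg_T(v)\ge7$. Therefore
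\[7(|S|-4t)\le2e(S)=6|S|+6g-12-2t,\]
which proves the claim.
\end{proof}

Now fix $S\subseteq V(T)\setminus X$ and let $k=|S|$. If $k\le2$, then the left side of \eqref{eq:goal} is $0$, so let $k\ge3$. Let $J$ be the spanning subgraph of $T^*$ formed by the edges with an end in $S$. Every cycle of $J$ has length at most $2k$. If $k<500g$, then all cycles of $J$ are contractible, so $J$ is planar. Put $\gamma=0$ in this case and $\gamma=g$ otherwise. Then Lemma~\ref{lem:euler}, applied in $J$, holds for subsets of $S$ with $\gamma$ in place of $g$.

For $U\subseteq S$ put $t(U)=3|U|+3\gamma-6-e(U)$, and note that $t(S)\ge0$. Let $n_0$ and $n_1$ be the numbers of vertices of degree $0$ and $1$ in $T[S]$, and let $S'$ consist of the other vertices of $S$. Then $A_2(S)=2e(S)-2k+2n_0+n_1$, so Lemma~\ref{lem:euler}(i) gives
\begin{equation}\label{eq:F}
F_2(S)\le6k+8\gamma-16-2t(S)+2n_0+n_1.
\end{equation}
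At most $n_1$ edges of $T[S]$ lie outside $T[S']$, and each lies on at most two faces of $T$. Hence
\begin{equation}\label{eq:leaves}
\sigma(S)\le\sigma(S')+2n_1\qquad\text{and}\qquad t(S')+3n_0+2n_1\le t(S).
\end{equation}
If $|S'|\ge3$, then $0\le\sigma(S')\le\frac43t(S')$ by Claim~\ref{cl:sigma} and Lemma~\ref{lem:euler}(ii). If $|S'|\le2$, then $\sigma(S')=0$ and $t(S')\ge-6$. In both cases $\sigma(S')\le\frac32t(S')+9$. With \eqref{eq:F} and \eqref{eq:leaves}, this gives
\begin{align*}
F_2(S)+\sigma(S)&\le6k+8\gamma-7-2t(S)+\tfrac32t(S')+2n_0+3n_1\\
&\le6k+8\gamma-7-\tfrac12t(S).
\end{align*}
If $\gamma=0$, then \eqref{eq:goal} follows. Otherwise $k\ge500g$, so $t(S)\ge19g$ by Claim~\ref{cl:missing}, and \eqref{eq:goal} follows again.
\end{proof}

\section{Proof of $(d,h)$-decomposability for $d\ge3$}\label{sec:d}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $G$ be embedded in $\Sigma$ and let $S\subseteq V(G)$. If $|S|\le3$, then $F_3(S)=0$. Otherwise let $S_1=\{v\in S:\deg_S(v)\ge4\}$. Since $g=2$, we have $e(S_1)\le3|S_1|$, and so
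\[A_3(S)=\sum_{v\in S_1}\deg_S(v)-3|S_1|\le e(S)+e(S_1)-3|S_1|\le e(S).\]
Lemma~\ref{lem:euler}(ii) gives $F_3(S)\le3|S|$, so $G$ is $(3,3)$-decomposable by Corollary~\ref{cor:hall}. By~\cite[Lemma~3]{LBGP}, every $(d,h)$-decomposable graph with $h\ge1$ is $(d+1,h-1)$-decomposable. So $G$ is also $(4,2)$- and $(5,1)$-decomposable.

Conversely, a $(d,h)$-decomposable graph has a vertex of degree at most $d+h$, and both surfaces have $6$-regular triangulations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alld}]
Put $a=2d-1$ and $h=\lceil\theta\rceil$, and let $G$ be embedded in $\Sigma$. Let $S\subseteq V(G)$ have size $k>d$. The ratio $(s-d)/(s-2)$ increases with $s$ for $s>d$, so Lemma~\ref{lem:euler}(i) gives
\begin{equation}\label{eq:Bd}
B_d(S)\le\frac{k-d}{k-2}\,B_2(S)\le(k-d)\left(2+\frac{2g}{k-2}\right).
\end{equation}
Also $A_d(S)/k\le2e(S)/k\le\min\{k,6+6g/k\}\le6+\sqrt{6g}$. Hence
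\[\frac{F_d(S)}k\le8+\sqrt{6g}+2g\varphi(k),\quad\text{where}\quad\varphi(k)=\frac{k-d}{k(k-2)}.\]
The difference $\varphi(k+1)-\varphi(k)$ has the sign of $k(a-k)-d$. So on the integers $k>d$, the function $\varphi$ increases strictly up to $k=a$ and decreases strictly afterwards. We have $h\ge2g\varphi(a)$, and $F_d$ vanishes on sets of size at most $d$. Thus, for $g$ large,
\begin{equation}\label{eq:slack}
F_d(S)\le(h-a)|S|\quad\text{whenever }|S|\ne a.
\end{equation}
By convexity of $s\mapsto[s-d]_+$, we have $F_d(S)+F_d(S')\le F_d(S\cup S')+F_d(S\cap S')$. The union and the intersection of two distinct sets of size $a$ both have size different from $a$. So at most one set $C$ violates the inequality in \eqref{eq:slack}. If there is none, apply Corollary~\ref{cor:hall}.

Otherwise apply Theorem~\ref{thm:tech}, taking the $a$ vertices of $C$ as singleton classes, followed by the class $V(G)\setminus C$. Every vertex has $r(u)\le a$, so \eqref{eq:hall} holds for all $S\ne C$. For $S=C$, it reads $2\sum_{u\in C}r(u)+B_d(C)\le ha$. We have $\sum_{u\in C}r(u)\le1+2+\dots+(d-2)$. So by \eqref{eq:Bd},
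\[2\sum_{u\in C}r(u)+B_d(C)\le(d-1)(d-2)+(d-1)\left(2+\frac{2g}{2d-3}\right)=a\theta\le ha.\]
This proves the upper bound.

For the lower bounds, let $G_q$ be the join of $K_a$ with an independent set of size $q$. If $G_q$ embeds in $\Sigma$, then Lemma~\ref{lem:lower} with $S=V(K_a)$ gives
\begin{equation}\label{eq:join}
h_d(\Sigma)\ge\frac{(d-1)(d-2+q)}{2d-1}.
\end{equation}
Ellingham and Stephens~\cite{ES} proved that for $a\ge3$ and $q\ge a-1$, with $(q,a)\ne(4,5)$, this join has non-orientable genus $\lceil(q-2)(a-2)/2\rceil$. So for non-orientable $\Sigma$ we may take $q=2+\lfloor2g/(2d-3)\rfloor$. The right side of \eqref{eq:join} then exceeds $\theta-\frac12$, and it equals $\theta$ when $2d-3$ divides $g$.

For orientable $\Sigma$, start from Ringel's embedding of $K_{a,q}$ and add one handle for each edge of $K_a$. This allows $q=2g/(2d-3)-O(d)$, and \eqref{eq:join} gives $h_d(\Sigma)\ge\theta-O(d)$.
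\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BKW} O. V. Borodin, A. V. Kostochka and D. R. Woodall. List edge and list total colourings of multigraphs. {\it J. Combin. Theory Ser. B} 71 (1997), 184--204.
\bibitem{CCKPSZ} E.-K. Cho, I. Choi, R. Kim, B. Park, T. Shan and X. Zhu. Decomposing planar graphs into graphs with degree restrictions. {\it J. Graph Theory} 101 (2022), 165--181. arXiv:2007.01517.
\bibitem{DM} Z. Dvo\v{r}\'ak and B. Mohar. Spectral radius of finite and infinite planar graphs and of graphs of bounded genus. {\it J. Combin. Theory Ser. B} 100 (2010), 729--739. arXiv:0907.1591.
\bibitem{ES} M. N. Ellingham and D. C. Stephens. The nonorientable genus of joins of complete graphs with large edgeless graphs. {\it J. Combin. Theory Ser. B} 97 (2007), 827--845.
\bibitem{Go} D. Gon\c{c}alves. Covering planar graphs with forests, one having bounded maximum degree. {\it J. Combin. Theory Ser. B} 99 (2009), 314--322.
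\bibitem{JR} M. Jungerman and G. Ringel. Minimal triangulations on orientable surfaces. {\it Acta Math.} 145 (1980), 121--154.
\bibitem{LBGP} M. Laso\'n, B. Bosek, G. Gutowski and J. Przyby{\l}o. Arboricity nearly bounds degeneracy. arXiv:2608.15701, 2026.
\bibitem{MT} B. Mohar and C. Thomassen. {\it Graphs on Surfaces}. Johns Hopkins University Press, 2001.
\bibitem{OOW} P. Ossona de Mendez, S. Oum and D. R. Wood. Defective colouring of graphs excluding a subgraph or minor. {\it Combinatorica} 39 (2019), 377--410.
\bibitem{R55} G. Ringel. Wie man die geschlossenen nichtorientierbaren Fl\"achen in m\"oglichst wenig Dreiecke zerlegen kann. {\it Math. Ann.} 130 (1955), 317--326.
\bibitem{R65a} G. Ringel. Das Geschlecht des vollst\"andigen paaren Graphen. {\it Abh. Math. Sem. Univ. Hamburg} 28 (1965), 139--150.
\bibitem{R65b} G. Ringel. Der vollst\"andige paare Graph auf nichtorientierbaren Fl\"achen. {\it J. Reine Angew. Math.} 220 (1965), 88--93.
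\end{thebibliography}

\end{document}
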